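\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,dx}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title{A short proof of the existence of two normalized solutions\\
of the critical biharmonic equation on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
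\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Xie and Chen on the clamped critical
biharmonic equation with prescribed $L^2$ norm in dimensions $N\ge5$.
There is a local minimizer for all small masses, and a second solution for
a set of masses that has positive measure in every neighborhood of zero.
We take as this set the points where a single function, built from the
mountain-pass level, attains its running maximum. The level is never
differentiated, and the selection is the same in all dimensions. The set
is closed, and the second solution always lies at the mountain-pass level.
The argument also removes the hypothesis on the domain that was needed for
$N=5,6,7$.
\end{abstract}
\noindent\textbf{Keywords.} Clamped biharmonic equation; prescribed mass;
critical exponent; monotonicity trick; rising sun lemma.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):}
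Primary 35J91; Secondary 35J35, 35J30.

\section{Introduction}
Let $\Omega$ be a bounded domain in $\R^N$, $N\ge5$, and let
$q=\frac{2N}{N-4}$. Given $\rho>0$, we look for weak solutions
$(U,\lambda)\in H_0^2(\Omega)\times\R$ of
\begin{equation}\label{eq:original}
\begin{cases}
\Delta^2U=\lambda U+|U|^{q-2}U&\text{in }\Omega,\\
U=\partial_\nu U=0&\text{on }\partial\Omega,\\
\displaystyle\int_\Omega U^2\dd=\rho^2.
\end{cases}
\end{equation}
These are the critical points of the energy $E$ on the sphere $S_\rho$, where
\[
E(U)=\frac12\norm{\Delta U}_2^2-\frac1q\norm U_q^q,\qquad
S_\rho=\{U\in H_0^2(\Omega):\norm U_2=\rho\}.
\]
We write $\Lambda_1$ for the first clamped eigenvalue of $\Delta^2$ on
$\Omega$, and set
\[
S_2=\inf_{0\ne v\in D^{2,2}(\R^N)}
\frac{\norm{\Delta v}_2^2}{\norm v_q^2},\qquad K=S_2^{N/4}.
\]

When $\lambda$ is given and the mass is free, the equation is the
fourth-order version of the problem of Br\'ezis and Nirenberg \cite{BN}.
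Edmunds, Fortunato and Jannelli \cite{EFJ} studied it and found that the
dimensions $5,6,7$ behave differently from the others; see also
\cite{GGSw}.

The prescribed-mass problem was first treated for the Laplacian. Noris,
Tavares and Verzini \cite{NTV} found a local minimizer for small mass.
Song and Zou \cite{SZ} and Pierotti, Verzini and Yu \cite{PVY} found a
mountain-pass solution on star-shaped domains. On general domains, with a
restriction when $N=3$, the paper \cite{PVY} obtains this solution for a
set of masses of positive measure. Its method is a quantitative form of
the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{J}. The
preprint of Chang, Liu and Yan \cite{CLY} treats all small masses for the
Laplacian, by a blow-up analysis of positive subcritical solutions.

Xie and Chen \cite{XC} carried the method of \cite{PVY} over to
\eqref{eq:original}. They apply Ghoussoub's localized minimax theorem
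\cite{G} at points where the mountain-pass level is differentiable. They
then bound the derivative on a set of positive measure, with a separate
weight and computation for each of the ranges $N>8$, $N=8$ and $N\le7$.
A further limit extends the result to the closure of that set. Our purpose
is to replace these steps by a shorter argument.

By a \emph{cutoff} at $x_0\in\Omega$ we mean a real function
$\eta\in C_c^\infty(\Omega)$ that equals one near $x_0$. With
$f(x)=|x-x_0|^{4-N}$, put
\[
D_\eta=\int_{\R^N}|\Delta((1-\eta)f)|^2\dd,\qquad
L_\eta=\int_\Omega\eta^2f^2\dd.
\]
For $N=5,6,7$ both numbers are finite, and we consider the condition
\begin{equation}\label{eq:hyp}
D_\eta<\Lambda_1L_\eta.\tag{H$'$}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$, $N\ge5$, be a bounded domain.
\begin{enumerate}
\item \textup{First solution.} There is $\rho_*>0$ such that, for
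$0<\rho<\rho_*$, problem \eqref{eq:original} has a solution
$(U_\rho^\loc,\lambda_\rho^\loc)$ for which $U_\rho^\loc$ is a local
minimizer of $E|_{S_\rho}$ and
\begin{equation}\label{eq:localmain}
\frac2N\Lambda_1\rho^2\le E(U_\rho^\loc)<\frac{\Lambda_1\rho^2}2<\frac2NK.
\end{equation}
\item \textup{Second solution.} Fix a cutoff $\eta$. If $N\ge8$, fix any
$\sigma\in(0,\Lambda_1)$. If $N\le7$, assume \eqref{eq:hyp} and fix any
$C_0$ and $\sigma$ with
\begin{equation}\label{eq:choice}
\frac{D_\eta}{2L_\eta}<C_0<\frac{\Lambda_1}2,\qquad
0<\sigma<\Lambda_1-2C_0.
\end{equation}
For a possibly smaller $\rho_*$, there is a relatively closed set
$Q\subset(0,\rho_*)$ with $|Q\cap(0,t)|>0$ for all $t\in(0,\rho_*)$ and
with the following property. For every $\rho\in Q$, problem
\eqref{eq:original} has a solution $(U_\rho^2,\lambda_\rho^2)$ with
$U_\rho^2\ne\pm U_\rho^\loc$, whose energy is the mountain-pass level
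$c_\rho$ of Section~\ref{sec:geometry}. Moreover,
\begin{gather}
\frac2NK\le E(U_\rho^2)\le\frac2NK+h(\rho),\qquad
h(\rho)=\begin{cases}
C\rho^{(N-4)/2},&N>8,\\
C\rho^2/|\log\rho|,&N=8,\\
C_0\rho^2,&N=5,6,7,
\end{cases}\label{eq:secondmain}\\
\norm{\Delta U_\rho^2}_2^2\le K+(\Lambda_1-\sigma)\rho^2,
\label{eq:secondnorm}
\end{gather}
where $C$ does not depend on $\rho$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
For $N=5,6,7$, every bounded domain has a cutoff satisfying
\eqref{eq:hyp}. Hence the second solution exists, for a set of masses as
above, on every bounded domain in every dimension $N\ge5$.
\end{corollary}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{XC}. For $N\le7$ that
result assumes $0\le\eta\le1$ and $D_\eta/(2L_\eta)<C_0<2\Lambda_1/N$.
Such data are allowed here because $2/N<1/2$. The level $c_\rho$ is the
same as there, by Lemma~\ref{lem:paths}(ii). Since
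$\overline Q\cap(0,\rho_*)=Q$, the assertions of \cite{XC} about limit
masses are included. The proof of Theorem~\ref{thm:main} does not use
Corollary~\ref{cor:all}. As in \cite{XC}, we do not claim that $Q$
contains all small masses.
\end{remark}

\begin{remark}\label{rem:idea}
The proof rests on the choice of the function
\[
\Phi(\rho)=\rho^{-q}\Bigl(c_\rho-\frac2NK-\frac{\Lambda_1-\sigma}2\rho^2\Bigr).
\]
We let $Q$ be the set of $\rho$ such that $\Phi(r)\le\Phi(\rho)$ for all
$r<\rho$. At such a mass, rescaling a nearly optimal path from a slightly
smaller mass gives exactly the bound \eqref{eq:secondnorm}, which is below
the threshold for compactness. The energy estimate shows that
$\Phi(\rho)\to-\infty$ as $\rho\to0$. Since $\Phi$ can rise only at a
locally bounded rate, $Q$ must have positive measure.
\end{remark}

\begin{remark}\label{rem:credit}
The compactness threshold, the local minimization and the test path come
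from \cite{PVY,XC}, and we reprove what we need. Comparing paths at nearby
parameters is Struwe's idea \cite{St}. Jeanjean and Toland \cite{JT} showed
that one-sided difference quotients suffice for it. The selection of $Q$
is the construction in F.~Riesz's rising sun lemma \cite{R}. The proof of
Corollary~\ref{cor:all} is modeled on a familiar feature of the
three-dimensional Br\'ezis--Nirenberg problem: the regular part of the
Green function diverges as the parameter approaches the first eigenvalue
(see \cite{D} for the role of this regular part).
\end{remark}

Section~\ref{sec:prelim} gives the compactness criterion.
Section~\ref{sec:geometry} finds the minimizer and defines $c_\rho$.
The main argument is in Section~\ref{sec:construction}, and
Section~\ref{sec:results} concludes the proofs.

\section{Preliminaries}\label{sec:prelim}
Let $X=H_0^2(\Omega)$, with inner product
$\langle u,v\rangle=\int_\Omega\Delta u\Delta v\dd$ and norm $\norm\cdot$.
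Note that $\frac12-\frac1q=\frac2N$ and $\frac q{q-2}=\frac N4$. The
Sobolev inequality reads
\begin{equation}\label{eq:sobolev}
\norm U_q^q\le\bigl(\norm U^2/K\bigr)^{(q-2)/2}\norm U^2,
\end{equation}
and therefore
\begin{equation}\label{eq:barrier}
E(U)\ge\frac2N\norm U^2\qquad\text{whenever }\norm U^2\le K.
\end{equation}
The embedding $X\hookrightarrow L^2(\Omega)$ is compact. So a bounded
sequence $(U_n)\subset S_\rho$ has a subsequence that converges to some
$U\in S_\rho$ weakly in $X$, strongly in $L^2$ and almost everywhere. With
$z_n=U_n-U$, we then have
\begin{equation}\label{eq:split}
\norm{U_n}^2=\norm U^2+\norm{z_n}^2+o(1),\qquad
\norm{U_n}_q^q=\norm U_q^q+\norm{z_n}_q^q+o(1).
\end{equation}
The second identity is the Br\'ezis--Lieb lemma \cite{BL}, which holds for
every sequence that is bounded in $L^q$ and converges almost everywhere.

For $U\ne0$, let $g(U)\in X$ be the orthogonal projection of $\nabla E(U)$
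onto the hyperplane $\{\varphi:\int_\Omega U\varphi\dd=0\}$. For a suitable
number $\lambda(U)$,
\begin{equation}\label{eq:gradient}
\langle g(U),\varphi\rangle=\langle U,\varphi\rangle
-\int_\Omega|U|^{q-2}U\varphi\dd-\lambda(U)\int_\Omega U\varphi\dd
\qquad(\varphi\in X).
\end{equation}
Thus a zero of $g$ on $S_\rho$ solves \eqref{eq:original}. Since $q>2$,
the map $g$ is locally Lipschitz on $X\setminus\{0\}$.

\begin{lemma}\label{lem:compact}
Suppose that $(U_n)\subset S_\rho$, $g(U_n)\to0$ and
$\limsup_n\norm{U_n}^2<K+\Lambda_1\rho^2$. Then a subsequence converges
in $X$ to a solution of \eqref{eq:original}.
\end{lemma}
\begin{proof}
Take a subsequence as in \eqref{eq:split}. Since
$\norm U^2\ge\Lambda_1\rho^2$, we have $\limsup_n\norm{z_n}^2<K$.
Testing $g(U_n)$ with $U_n$ in \eqref{eq:gradient} shows that
$\lambda(U_n)$ is bounded. The functions $|U_n|^{q-2}U_n$ are bounded in
$L^{q/(q-1)}$ and converge almost everywhere, so they converge weakly to
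$|U|^{q-2}U$. Testing with $z_n$ now gives
\[
\norm{z_n}^2=\int_\Omega|U_n|^{q-2}U_n(U_n-U)\dd+o(1)
=\norm{U_n}_q^q-\norm U_q^q+o(1)=\norm{z_n}_q^q+o(1).
\]
By \eqref{eq:sobolev} and $\limsup_n\norm{z_n}^2<K$, this forces
$z_n\to0$. Hence $g(U)=0$.
\end{proof}

\section{The local minimizer and the mountain-pass level}\label{sec:geometry}
Let $M=S_1$, and let $e_1\in M$ be an eigenfunction for $\Lambda_1$.

\begin{proposition}\label{prop:local}
If $\Lambda_1\rho^2/2<2K/N$, then $E|_{S_\rho}$ has a local minimizer that
solves \eqref{eq:original} and satisfies \eqref{eq:localmain}.
\end{proposition}
\begin{proof}
The set $\mathcal B=\{U\in S_\rho:\norm U^2\le K\}$ contains $\rho e_1$.
Take a minimizing sequence for $E$ on $\mathcal B$ that satisfies
\eqref{eq:split}, with limit $U\in\mathcal B$. For large $n$ we have
$\norm{z_n}^2\le K$, so $E(z_n)\ge0$ by \eqref{eq:barrier}. Since
$E(U_n)=E(U)+E(z_n)+o(1)$, the limit is a minimizer. Moreover,
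\[
\frac2N\Lambda_1\rho^2\le\frac2N\norm U^2\le E(U)\le E(\rho e_1)
<\frac{\Lambda_1\rho^2}2<\frac2NK.
\]
In particular $\norm U^2<K$. So $U$ is a local minimizer on $S_\rho$, and
$g(U)=0$.
\end{proof}

\subsection{Truncated bubbles and paths}
Fix a cutoff $\eta$ at $x_0=0$, with $\eta=1$ on $B_{r_0}$. For
$0<\eps\le1$, set
\[
f_\eps=(\eps^2+|x|^2)^{-(N-4)/2},\qquad
W_\eps=\kappa\,\eps^{(N-4)/2}f_\eps,\qquad
w_\eps=\eta W_\eps,\qquad v_\eps=\frac{w_\eps}{\norm{w_\eps}_2},
\]
where $\kappa=[N(N-4)(N^2-4)]^{(N-4)/8}$. We use the classical fact
\cite{EFJ,Sw} that $W_\eps\in D^{2,2}(\R^N)$ satisfies
\[
\Delta^2W_\eps=W_\eps^{q-1},\qquad
\int_{\R^N}|\Delta W_\eps|^2\dd=\int_{\R^N}W_\eps^q\dd=K.
\]
Let $D(\eps)$ and $L(\eps)$ be the integrals defining $D_\eta$ and
$L_\eta$, with $f$ replaced by $f_\eps$. Then
$\norm{w_\eps}_2^2=\kappa^2\eps^{N-4}L(\eps)$. Below, $C$ denotes positive
constants independent of $\eps$ and $\rho$.

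\begin{lemma}\label{lem:bubble}
For $0<\eps\le1$,
\begin{equation}\label{eq:bubble}
\norm{w_\eps}^2=K+O(\eps^N)+\kappa^2\eps^{N-4}D(\eps),\qquad
\norm{w_\eps}_q^q=K+O(\eps^N).
\end{equation}
We have $D(\eps)\le C$ and $L(\eps)\ge\eps^{8-N}/C$. If $N=8$, then also
$L(\eps)\ge|\log\eps|/C$. If $N\le7$, then
$D(\eps)/L(\eps)\to D_\eta/L_\eta$ as $\eps\to0$. Finally, for each
$\rho>0$, $E(\rho v_\eps)\to-\infty$ as $\eps\to0$.
\end{lemma}
\begin{proof}
From $W_\eps^q\le C\eps^N|x|^{-2N}$ we get
$\int_{|x|\ge r_0}W_\eps^q\dd=O(\eps^N)$, which gives the second formula
in \eqref{eq:bubble}. For the first, write
$w_\eps=W_\eps-(1-\eta)W_\eps$ and expand the square. By the equation for
$W_\eps$, the cross term is $-2\int(1-\eta)W_\eps^q\dd=O(\eps^N)$.

The function $\Delta((1-\eta)f_\eps)$ vanishes on $B_{r_0}$ and is bounded
by $C|x|^{2-N}$ elsewhere. Hence $D$ is bounded, and $D(\eps)\to D_\eta$
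by dominated convergence. Also $L(\eps)\to L_\eta$ by monotone convergence.
The lower bounds for $L$ follow from
\[
L(\eps)\ge\int_{B_{r_0}}f_\eps^2\dd
=\eps^{8-N}\int_{B_{r_0/\eps}}(1+|y|^2)^{4-N}\,dy.
\]
Finally, $W_\eps^2\le\kappa^2\eps|x|^{3-N}$, so $\norm{w_\eps}_2\to0$.
Thus $\rho v_\eps=sw_\eps$ with $s\to\infty$, and \eqref{eq:bubble} gives
$E(\rho v_\eps)\to-\infty$.
\end{proof}

Fix $\eps_0\in(0,1)$. Let $\Gamma$ be the set of continuous maps
$\gamma:(0,\eps_0]\to M$ such that $\gamma(\eps)=v_\eps$ for $\eps=\eps_0$
and for all sufficiently small $\eps$. This class contains
$\eps\mapsto v_\eps$ and does not depend on $\rho$. Define
\begin{equation}\label{eq:level}
c_\rho=\inf_{\gamma\in\Gamma}\ \max_{0<\eps\le\eps_0}E(\rho\gamma(\eps)).
\end{equation}
The maximum exists by Lemma~\ref{lem:bubble}. From now on $\rho_*\in(0,1)$
is so small that $\rho_*^2\norm{v_{\eps_0}}^2\le2K/N$.

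\begin{lemma}\label{lem:paths}
The following hold for $0<\rho<\rho_*$.
\begin{enumerate}
\item $E(\rho v_{\eps_0})<K/N$ and $c_\rho\ge2K/N$.
\item Let $\eps_1<\eps_0$ be such that $E(\rho v_\eps)<0$ for all
$\eps\le\eps_1$. Then $c_\rho$ is the mountain-pass level of $E$ over the
paths in $S_\rho$ from $\rho v_{\eps_0}$ to $\rho v_{\eps_1}$.
\item The function $\rho\mapsto\rho^{-q}c_\rho$ is nonincreasing and upper
semicontinuous.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\norm{\rho v_{\eps_0}}^2<2K/N<K$, which gives the first bound.
By \eqref{eq:barrier}, points of negative energy satisfy $\norm U^2>K$.
So any path from $\rho v_{\eps_0}$ to such a point crosses
$\{\norm U^2=K\}$, where $E\ge2K/N$.

(ii) A path in either class is turned into a path in the other by adding
or deleting arcs of $\{\rho v_\eps:\eps\le\eps_1\}$. These arcs have
negative energy, so the maximum does not change.

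(iii) The quantity
$\rho^{-q}E(\rho u)=\frac12\rho^{2-q}\norm u^2-\frac1q\norm u_q^q$ is an
increasing affine function of $\rho^{2-q}$. Its maximum over a fixed
$\gamma\in\Gamma$ is therefore a finite, convex, nondecreasing function of
$\rho^{2-q}\in(0,\infty)$, and in particular continuous. Now take the
infimum over $\gamma$.
\end{proof}

\section{Construction of the mountain-pass solution}\label{sec:construction}
In this section the assumptions of Theorem~\ref{thm:main}(ii) are in force.
Put $\beta=\Lambda_1-\sigma>0$ and
\begin{equation}\label{eq:Q}
\begin{gathered}
G(\rho)=\rho^{-q}\Bigl(\frac2NK+\frac\beta2\rho^2\Bigr),\qquad
\Phi(\rho)=\rho^{-q}c_\rho-G(\rho),\\
Q=\{\rho\in(0,\rho_*):\Phi(r)\le\Phi(\rho)\text{ for all }r\in(0,\rho)\}.
\end{gathered}
\end{equation}

\subsection{A one-sided monotonicity argument}
\begin{lemma}\label{lem:mono}
For every $\rho\in Q$ there is a sequence $(U_n)\subset S_\rho$ with
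\[
E(U_n)\to c_\rho,\qquad g(U_n)\to0,\qquad
\limsup_n\norm{U_n}^2\le K+\beta\rho^2.
\]
\end{lemma}
\begin{proof}
For $\theta>1$, define $\delta>0$ by
\[
\delta^2=\frac2NK(\theta^q-1)+\frac\beta2\rho^2(\theta^{q-2}-1)+(\theta-1)^2.
\]
Multiplying $\Phi(\rho/\theta)\le\Phi(\rho)$ by $\rho^q$ gives
$\theta^qc_{\rho/\theta}<c_\rho+\delta^2$. Hence there is
$\gamma\in\Gamma$ such that every point $V$ of the path $\rho\gamma$
satisfies
\begin{equation}\label{eq:key}
E(V)+\frac12(\theta^{q-2}-1)\norm V^2=\theta^qE(V/\theta)\le c_\rho+\delta^2.
\end{equation}

Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,K/N]$ and
to $1$ on $[2K/N,\infty)$. The vector field in
\[
\dot U=-\chi(E(U))\frac{g(U)}{1+\norm{g(U)}}
\]
is locally Lipschitz, tangent to $S_\rho$, and of norm at most one. It
therefore generates a global continuous flow $\psi_t$ on $S_\rho$, along
which $E$ does not increase. The flow fixes all points with $E\le K/N$.
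These include $\rho v_{\eps_0}$ and $\rho v_\eps$ for small $\eps$, so
$\rho^{-1}\psi_\delta(\rho\gamma)\in\Gamma$.

By the definition of $c_\rho$, some point $V$ of $\rho\gamma$ has
$E(\psi_\delta V)\ge c_\rho$. Together with \eqref{eq:key}, this gives
\[
c_\rho\le E(\psi_tV)\le c_\rho+\delta^2\quad(0\le t\le\delta),\qquad
\norm V^2\le\frac{2\delta^2}{\theta^{q-2}-1}.
\]
Since $c_\rho\ge2K/N$, the factor $\chi$ equals one on this orbit. Thus
\[
\int_0^\delta\frac{\norm{g(\psi_tV)}^2}{1+\norm{g(\psi_tV)}}\,dt
=E(V)-E(\psi_\delta V)\le\delta^2.
\]
Choose $t\in[0,\delta]$ at which the integrand is at most $\delta$, and put
$U_\theta=\psi_tV$. Then $\norm{U_\theta-V}\le\delta$. As
$\theta\downarrow1$ we have $\delta\to0$, so $E(U_\theta)\to c_\rho$ and
$g(U_\theta)\to0$. The norm bound follows from
\[
\frac{2\delta^2}{\theta^{q-2}-1}\longrightarrow
\frac{4K}N\cdot\frac q{q-2}+\beta\rho^2=K+\beta\rho^2.\qedhere
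\]
\end{proof}

\subsection{An upper estimate of the level}
\begin{lemma}\label{lem:upper}
For all sufficiently small $\rho$, we have $c_\rho\le\frac2NK+h(\rho)$,
with $h$ as in \eqref{eq:secondmain}.
\end{lemma}
\begin{proof}
We use the path $\eps\mapsto v_\eps$. By Lemma~\ref{lem:bubble},
$\norm{w_\eps}^2\le C$ and $\norm{w_\eps}_2^2\ge\eps^4/C$, so
$E(\rho v_\eps)\le C\rho^2\eps^{-4}$. Hence there is a constant $b$ such
that $E(\rho v_\eps)\le2K/N$ whenever $\eps\ge b\sqrt\rho$.

Let $\eps<b\sqrt\rho$ and $s=\rho/\norm{w_\eps}_2$. By \eqref{eq:bubble},
\[
E(\rho v_\eps)=\frac{K+O(\eps^N)}2s^2-\frac{K+O(\eps^N)}qs^q
+\frac{D(\eps)}{2L(\eps)}\rho^2.
\]
For $A,B>0$, the maximum of $\frac A2s^2-\frac Bqs^q$ over $s>0$ is
$\frac2NA(A/B)^{(N-4)/4}$. So, for small $\rho$,
\[
E(\rho v_\eps)\le\frac2NK+C\rho^{N/2}+\frac{D(\eps)}{2L(\eps)}\rho^2.
\]
By Lemma~\ref{lem:bubble}, uniformly for $\eps<b\sqrt\rho$ as $\rho\to0$,
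\[
\frac{D(\eps)}{2L(\eps)}\le
\begin{cases}
C\rho^{(N-8)/2},&N>8,\\
C/|\log\rho|,&N=8,\\
D_\eta/(2L_\eta)+o(1),&N=5,6,7.
\end{cases}
\]
Since $\rho^{N/2}=o(h(\rho))$ in each case, and $D_\eta/(2L_\eta)<C_0$ for
$N\le7$, the claim follows.
\end{proof}

\subsection{Selection of the masses}
\begin{lemma}\label{lem:selection}
The set $Q$ is closed in $(0,\rho_*)$, and $|Q\cap(0,t)|>0$ for all
$t\in(0,\rho_*)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:paths}(iii), $\Phi$ is upper semicontinuous and
\begin{equation}\label{eq:oneside}
\Phi(\rho)-\Phi(r)\le G(r)-G(\rho)\qquad(0<r<\rho<\rho_*).
\end{equation}
If $\rho_j\in Q$ converge to $\rho\in(0,\rho_*)$ and $r<\rho$, then
$\Phi(r)\le\limsup_j\Phi(\rho_j)\le\Phi(\rho)$. Thus $Q$ is closed.

As $\rho\to0$, the ratio $h(\rho)/\rho^2$ tends to $0$ if $N\ge8$. It
equals $C_0$ if $N\le7$. In both cases the limit is less than $\beta/2$,
so Lemma~\ref{lem:upper} gives
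\[
\Phi(\rho)\le\rho^{2-q}\Bigl(\frac{h(\rho)}{\rho^2}-\frac\beta2\Bigr)
\longrightarrow-\infty.
\]
Fix $a\in(0,t)$ and $y\le\Phi(a)$. The set
$\{\rho\in(0,a]:\Phi(\rho)\ge y\}$ is then nonempty and compact. Let $p$
be its least element. Since $\Phi(r)<y\le\Phi(p)$ for $r<p$, we have
$p\in Q$. Letting $r\uparrow p$ in \eqref{eq:oneside} shows that
$\Phi(p)=y$. Therefore
\[
\Phi(Q\cap(0,t))\supset(-\infty,\Phi(a)].
\]
For $r<\rho$ in $Q$, the left side of \eqref{eq:oneside} is nonnegative.
Hence $\Phi|_Q$ is locally Lipschitz and maps null sets to null sets. So
$Q\cap(0,t)$ is not null.
\end{proof}

\section{Proofs of the main results}\label{sec:results}
\subsection{The two solutions}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:local}. For (ii), decrease $\rho_*$ so
that Lemmas~\ref{lem:paths} and~\ref{lem:upper} hold on $(0,\rho_*)$, and
define $Q$ by \eqref{eq:Q}. Lemma~\ref{lem:selection} gives the stated
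properties of $Q$.

Let $\rho\in Q$. Since $\beta<\Lambda_1$, Lemma~\ref{lem:compact} applies
to the sequence from Lemma~\ref{lem:mono}. Its limit $U_\rho^2$ solves
\eqref{eq:original}, has energy $c_\rho$, and satisfies
\eqref{eq:secondnorm}. Lemmas~\ref{lem:paths}(i) and~\ref{lem:upper} give
\eqref{eq:secondmain}. Finally,
$E(\pm U_\rho^\loc)<2K/N\le E(U_\rho^2)$, so $U_\rho^2\ne\pm U_\rho^\loc$.
\end{proof}

\subsection{The low-dimensional condition always holds}
\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $N\in\{5,6,7\}$. The eigenfunction $e_1$ is smooth inside $\Omega$.
Choose $x_0$ with $e_1(x_0)\ne0$ and any cutoff $\eta_0$ at $x_0$. Put
$H=(1-\eta_0)f\in C^\infty(\R^N)$. For $\varphi\in X$, extended by zero,
define
\[
P(\varphi)=\int_{\R^N}|\Delta(H-\varphi)|^2\dd
-\Lambda_1\int_\Omega(\eta_0f+\varphi)^2\dd.
\]
This functional is continuous on $X$, because $\eta_0f\in L^2$. If
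$\varphi\in C_c^\infty(\Omega\setminus\{x_0\})$, then
$\eta=\eta_0+\varphi/f$ is a cutoff and
$P(\varphi)=D_\eta-\Lambda_1L_\eta$. Such $\varphi$ are dense in $X$:
cutting a test function off smoothly on $B_r(x_0)$ produces an error of
squared norm $O(r^{N-4})$. It is thus enough to find one $\varphi\in X$
with $P(\varphi)<0$.

We have $\Delta^2f=k\,\delta_{x_0}$ with
$k=2(N-2)(N-4)|\mathbb S^{N-1}|$. Hence
$\Delta^2(\eta_0f)=k\,\delta_{x_0}-\Delta^2H$, and this distribution has
compact support in $\Omega$. Testing it with $e_1$ yields
\[
\Lambda_1\int_\Omega\eta_0fe_1\dd+\int_\Omega\Delta H\,\Delta e_1\dd
=k\,e_1(x_0).
\]
Since $\norm{e_1}^2=\Lambda_1\norm{e_1}_2^2$, it follows that
$P(te_1)=P(0)-2tk\,e_1(x_0)$. This is negative for a suitable $t\in\R$.
\end{proof}

\end{document}
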